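# Charged black holes with independent spins in massive (bi)gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the charged black holes of Babichev and Fabbri to rotating pairs whose spins and cosmological radii need not agree. For generic parameters of the action we find accelerating, rotating solutions with two different radii. We also prove that two Kerr–Newman metrics with distinct nonzero masses and a common stationary asymptotically flat end must then have the same spin vector. This restriction disappears for $\beta=\alpha^2$, where we give explicit solutions, regular across both horizons, with independent masses, charges and spin vectors. For these parameters we prove, moreover, that any two smooth solutions of General Relativity with the appropriate cosmological constants combine locally into a solution of bigravity.

## 1. Introduction

The massive gravity of de Rham, Gabadadze and Tolley (dRGT) [1] and its bimetric extension [2] admit solutions in which the two metrics are not proportional and yet each obeys the equations of General Relativity (GR). The first examples were spherically symmetric [3–5]. Babichev and Fabbri [6] obtained Reissner–Nordström–de Sitter solutions for generic couplings, with independent masses and cosmological radii. For the special couplings $\beta=\alpha^2$ they showed that each metric can be reparametrized separately in the time–radius plane. Related degeneracies at these couplings were found in [7–9], and the algebraic types of the square root compatible with Einstein metrics were classified in [10].

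Rotation was added in [11], and rotation with a cosmological constant in [12]. Later work covers several metrics [13], Plebański–Demiański metrics in double Kerr–Schild form [14], and other rotating solutions with one dynamical metric [15]. The Kerr–Newman pairs of [11–14] share one rotation parameter and one (anti-)de Sitter background. Whether the spins can differ was asked in [11]. The authors of [12] left the question open, but found indications of an obstruction both to unequal spins and to unequal radii.

In this paper we show that the answer depends on the couplings. In Section 2 we find rotating solutions with unequal radii for generic couplings, and prove that for $\beta\neq\alpha^2$ there is an obstruction to unequal spins. In Section 3 we construct black holes with unequal spins and with unequal radii for $\beta=\alpha^2$. We then show that the extra freedom found in [6] is a special case of a statement that needs no symmetry: at these couplings the theory locally contains every pair of GR solutions.

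## 2. Rotating charged black holes in bigravity

We use the action

$$
S=M_P^2\!\int\!\sqrt{-g}\Big(\frac{R[g]}2+m^2\mathcal U-m^2\Lambda_g\Big)+\kappa M_P^2\!\int\!\sqrt{-f}\Big(\frac{R[f]}2-m^2\Lambda_f\Big)+S_g+S_f ,
$$

$$
\mathcal U=\sigma_2(\mathcal K)+\alpha_3\sigma_3(\mathcal K)+\alpha_4\sigma_4(\mathcal K),\qquad \mathcal K=1-\gamma,\qquad \gamma=\sqrt{g^{-1}f}.
$$

Here $\sigma_n$ are the elementary symmetric polynomials, and $S_g$, $S_f$ describe separate matter sectors coupled to $g$ and $f$. In [6], $S_g$ is the Maxwell action and $S_f=0$; for that theory the charge $e_f$ below is zero. We put $\alpha=1+\alpha_3$ and $\beta=\alpha_3+\alpha_4$. The field equations, with mixed indices, are

$$
G[g]=m^2(T-\Lambda_g)+\text{matter},\qquad G[f]=m^2\Big(\frac{\mathcal U-T}{\kappa\det\gamma}-\Lambda_f\Big)+\text{matter},\tag{2.1}
$$

where $T=\mathcal U-\gamma\,\partial\mathcal U/\partial\gamma$.

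For a constant $C\neq0$ write

$$
f=C^2\hat f,\qquad h=\hat f-g,\qquad \gamma=C\sqrt{g^{-1}\hat f},\qquad X=\gamma-C,\qquad c=C-1 .
$$

We take the principal root of $g^{-1}\hat f$. It is real and depends analytically on the metrics as long as no eigenvalue lies in $(-\infty,0]$. For $C>0$ it gives the principal branch of $\gamma$. Since $(\gamma+C)X=C^2g^{-1}h$ and $\gamma+C$ is invertible, $X$ and $h$ have the same rank.

**The mass term as a cosmological constant.** The potential is affine in each eigenvalue of $\gamma$. For diagonal $\gamma$, the $i$-th entry of $T$ is therefore $\mathcal U$ with the $i$-th eigenvalue set to zero. This equals $\sigma_1+\alpha\sigma_2+\beta\sigma_3$ evaluated on the other three eigenvalues of $\mathcal K=-c-X$. Expanding in $X$ gives

$$
T=-p_0-p_1Y_1+p_2Y_2-\beta Y_3,\qquad Y_n=\sum_{j=0}^n(-1)^j\sigma_{n-j}(X)X^j,\tag{2.2}
$$

$$
p_0=c(\beta c^2-3\alpha c+3),\qquad p_1=\beta c^2-2\alpha c+1,\qquad p_2=\alpha-\beta c .
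$$

Being a polynomial identity, (2.2) holds for non-diagonalizable $\gamma$ too. Note that $p_2^2=\alpha^2-\beta+\beta p_1$.

The matrix $Y_n$ is the gradient of $\sigma_{n+1}$, so it is built from $n\times n$ minors of $X$ and vanishes when $\operatorname{rank}X<n$. Hence $T=-p_0$ in each of two cases (compare [10]):

$$
p_1=0,\qquad \operatorname{rank}h\le1;\tag{2.3}
$$

$$
\beta=\alpha^2,\qquad C=1+1/\alpha,\qquad \operatorname{rank}h\le2.\tag{2.4}
$$

In these cases all but one or two eigenvalues of $\gamma$ equal $C$. The function $\mathcal U+p_0$ is affine in each remaining eigenvalue and vanishes with it, so it is a constant multiple of $\det\gamma$. Fixing the constant at $X=0$, we obtain

$$
\mathcal U-T=p_f\det\gamma,\qquad p_f=(3c-3\alpha_3c^2+\alpha_4c^3)/C^3 .
$$

Thus (2.1) reduces to the GR equations for $g$ and $\hat f$ with cosmological constants

$$
3\lambda_g=m^2(\Lambda_g+p_0),\qquad 3\lambda_f=C^2m^2(\Lambda_f-p_f/\kappa).\tag{2.5}
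$$

With one dynamical metric, only the equation for $g$ is imposed.

We shall need a converse: *if $\beta\ne\alpha^2$, $T=-p_0$ and $X$ is sufficiently small, then $\operatorname{rank}h\le1$.*

If $p_1\neq0$, then (2.2) forces $X=0$, because $Y_1$ is an invertible linear function of $X$ while $Y_2,Y_3=O(X^2)$. If $p_1=0$, then $p_2\ne0$. Using $Y_3=\sigma_3-XY_2$ we get $(p_2+\beta X)Y_2=\beta\sigma_3$. The identity $\operatorname{tr}(XY_2)=3\sigma_3$ then gives

$$
\sigma_3\big[3-\beta\operatorname{tr}\big(X(p_2+\beta X)^{-1}\big)\big]=0 .
$$

For small $X$ it follows that $\sigma_3=0$ and $Y_2=0$. As $\operatorname{tr}Y_2=2\sigma_2$, this means $X^2=\sigma_1X$. If $\sigma_1\neq0$, then $X/\sigma_1$ is a projector of trace one. If $\sigma_1=0$, the image of the $g$-symmetric matrix $X$ is totally null, and so at most one-dimensional. This proves the converse.

**Solutions for generic couplings.** The accelerating Kerr–Newman–(anti-)de Sitter solution of GR [16] reads, in ingoing coordinates,

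$$
ds^2=\frac1{\Omega^2}\Big[-\frac{\Delta}{\rho^2}\ell^2+2\ell\,dr+\frac{\rho^2}{P}d\theta^2+\frac{P\sin^2\theta}{\rho^2}\big(a\,dv-(r^2+a^2)d\phi\big)^2\Big],\tag{2.6}
$$

where

$$
\begin{aligned}
\ell&=dv-a\sin^2\theta\,d\phi,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad \Omega=1-Ar\cos\theta,\\
P&=1-2AM\cos\theta+\big(A^2(a^2+e^2)+\lambda a^2\big)\cos^2\theta,\\
\Delta&=(r^2-2Mr+a^2+e^2)(1-A^2r^2)-\lambda r^2(r^2+a^2).
\end{aligned}
$$

The cosmological constant is $3\lambda$, the Maxwell potential is $\sqrt2M_P\,e\,r\ell/\rho^2$, and $\ell$ is null.

Take both $g$ and $\hat f$ of this form, with the same $a$ and $A$. The two functions $P$ agree when

$$
A(M_g-M_f)=0,\qquad A^2(e_g^2-e_f^2)=a^2(\lambda_f-\lambda_g).\tag{2.7}
$$

Then $h=(\Delta_g-\Delta_f)\ell^2/(\Omega\rho)^2$ has rank at most one, and all eigenvalues of $g^{-1}\hat f$ equal one. The pair is therefore a solution whenever $p_1=0$, (2.5) and (2.7) hold.

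For $A=a=0$ this is the solution of [6]. For $A=0$ and $a\neq0$ we recover [11, 12], with their additional constraint $\lambda_g=\lambda_f$ on the action. For $Aa\neq0$ that constraint is absent. In the theory of [6], whenever $\lambda_f>\lambda_g$, we obtain a rotating family with $M_g=M_f$, $e_f=0$ and

$$
e_g^2=\frac{a^2}{A^2}(\lambda_f-\lambda_g),\qquad h=\frac{e_g^2\,(1+A^2r^4/a^2)}{\Omega^2\rho^2}\,\ell^2 .
$$

It has the usual conical singularity of accelerating black holes.

**The obstruction to unequal spins.** For $A=\lambda=0$, the metric (2.6) has the Cartesian Kerr–Schild form

$$
\eta+H\ell^2,\qquad H=\frac{2Mr-e^2}{\rho^2},\qquad \ell=dt+\mathbf N\cdot d\mathbf x .
$$

Here $\mathbf N$ is a unit vector with $\mathbf N\cdot\mathbf x=r$. Writing $R=|\mathbf x|$, $\mathbf n=\mathbf x/R$ and $\mathbf a$ for the spin vector per unit mass, we have $\mathbf N=\mathbf n+\mathbf n\times\mathbf a/R+O(R^{-2})$.

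We say that two such metrics have a *common stationary end* if, after a rigid rotation, the Kerr–Schild coordinates of $\hat f$ are $x^\mu+\xi^\mu(\mathbf x)$ in terms of those of $g$, with

$$
\xi=\xi_0(\mathbf n)+\xi_1(\mathbf n)/R+\xi_2(\mathbf n)/R^2+O(R^{-3}).
$$

The coefficients are arbitrary smooth functions on the sphere, and the gradient of the remainder is $O(R^{-4})$. No axial symmetry is assumed.

**Theorem 1.** *Let $\beta\neq\alpha^2$. Suppose that two Kerr–Newman solutions $g$, $\hat f$ with distinct nonzero masses and a common stationary end solve (2.1). Then $\mathbf a_g=\mathbf a_f$.*

*Proof.* The equation for $g$ makes $T$ a constant multiple of the identity. Since $X\to0$ at infinity, $T=-p_0$. By the converse above, $\operatorname{rank}h\le1$ at large $R$. Put $\mu=M_f-M_g$. As $h_{tt}=2\mu/R+O(R^{-2})$ is nonzero, the rank condition says

$$
\mathcal S(h)\equiv h-h(\partial_t,\cdot)^2/h_{tt}=0.\tag{2.8}
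$$

Let $V=t+R$, so that $\eta=-dV^2+2\,dV dR+R^2q$, where $q$ is the unit sphere metric with connection $D$. Use the frame $\partial_V,\partial_R,E_A$, with $E_A$ orthonormal and tangent to the spheres. For a term $R^{-j}(u\,\partial_V+w\,\partial_R+\zeta^AE_A)$ of $\xi$, the components of $R^{j+1}\mathcal L_\xi\eta$ are

$$
\begin{aligned}
&VV:\ 0, && VR:\ j(u-w), && VA:\ D_A(w-u),\\
&RR:\ -2ju, && RA:\ D_Au-(j+1)\zeta_A, && AB:\ 2wq_{AB}+2D_{(A}\zeta_{B)} .
\end{aligned}\tag{2.9}
$$

*Order $1/R$.* Here $h$ is the sum of $2\mu\,dV^2/R$ and the $j=0$ term. With $\chi=w-u$, the $RA$ and $AB$ components of (2.8) give $\zeta=Du$ and

$$
D_AD_Bu+uq_{AB}=\frac{D_A\chi\,D_B\chi}{4\mu}-\chi q_{AB}.
$$

On the unit sphere, the divergence of the left side equals the gradient of its trace. Imposing this on the right side yields

$$
\big(q_{AB}D^2\chi-D_AD_B\chi\big)D^B\chi=-4\mu\,D_A\chi .
$$

The matrix in brackets has the same eigenvalues as the Hessian of $\chi$. So $-4\mu$ is an eigenvalue of the Hessian on the closure of $\{D\chi\ne0\}$. If $\chi$ were not constant, this closure would contain a boundary point of the set of maxima and a boundary point of the set of minima. The Hessian is semidefinite with opposite signs at these points, which contradicts $\mu\neq0$.

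Thus $\chi$ is constant and $D_AD_Bw+wq_{AB}=0$, so $w=\mathbf d\cdot\mathbf n$ for a constant vector $\mathbf d$. Hence $\xi_0$ is a translation. We remove it by centring the second black hole at $-\mathbf d$.

*Higher orders.* For $h^0=H_f\ell_f^2-H_g\ell_g^2$, direct substitution gives

$$
\mathcal S(h^0)=-\frac{H_gH_f}{H_f-H_g}(\ell_f-\ell_g)^2=-\frac{2M_gM_f}{\mu R^3}(\boldsymbol\nu\cdot d\mathbf x)^2+O(R^{-4}),
$$

where

$$
\boldsymbol\nu=\mathbf n\times(\mathbf a_f-\mathbf a_g)+\mathbf d-(\mathbf d\cdot\mathbf n)\mathbf n
$$

is tangent to the sphere.

If $\xi=O(R^{-j})$ with $j\ge1$, then $h=h^0+\mathcal L_\xi\eta+O(R^{-j-2})$. On the span of $\partial_R$ and $E_A$ we have $h^0(\partial_t,\cdot)=O(R^{-2})$. On this span, therefore,

$$
\mathcal S(h)=\mathcal S(h^0)+\mathcal L_\xi\eta+O(R^{-j-2}).
$$

For $j=1$, the second line of (2.9) must vanish. This gives in turn $u=0$, $\zeta=0$ and $w=0$, so $\xi_1=0$. For $j=2$, the $RR$ and $RA$ components again give $u=\zeta=0$, and the $AB$ components become

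$$
w\,q_{AB}=\frac{M_gM_f}{\mu}\,\nu_A\nu_B .
$$

The left side has rank zero or two, and the right side has rank at most one. Hence $\boldsymbol\nu=0$. The part of $\boldsymbol\nu$ that is odd in $\mathbf n$ gives $\mathbf a_f=\mathbf a_g$. ∎

## 3. The case $\beta=\alpha^2$

We now use (2.4), with $\alpha\neq0,-1$. In (2.5) we then have $p_0=1/\alpha$ and $p_f=1/(1+\alpha)$. The task is to place two GR solutions on one manifold so that $h$ has rank at most two and the square root exists.

Set $A=0$ and assume $\Xi=1+\lambda a^2>0$. The axis is regular when $\phi$ has period $2\pi/\Xi$. The metric (2.6) equals $\bar g_\lambda+H\ell^2$, with $H=(2Mr-e^2)/\rho^2$ and

$$
\bar g_\lambda=-(1-\lambda R^2)dV^2+2\,dV dR+R^2(d\Theta^2+\sin^2\Theta\,d\Phi^2).
$$

The coordinates are related by the ingoing version of the standard transformation [17]:

$$
\begin{gathered}
R\cos\Theta=r\cos\theta,\qquad R^2=(r^2P+a^2\sin^2\theta)/\Xi,\\
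V=v+\int_r^R\frac{dx}{1-\lambda x^2},\qquad \Phi=\Xi\phi-\lambda av+\arctan\frac ar .
\end{gathered}
$$

It is regular for $r>0$, including at $\lambda r^2=1$, because $1-\lambda R^2=(1-\lambda r^2)P/\Xi$. The vector dual to $\ell$ is $\partial_r$. Differentiating the transformation and using $\ell\cdot\ell=0$, we find

$$
\ell^V=-\frac{a^2\sin^2\theta}{\Xi R(R+r)},\qquad \ell^R=\frac{rP}{\Xi R},\qquad \ell_V=\frac P\Xi,\qquad |\ell_\perp|^2=\frac{a^2P\sin^2\theta}{\Xi^2R^2},\tag{3.1}
$$

where $\ell_\perp$ is the part tangent to the spheres.

Consider the ansatz with two different null vectors,

$$
g=\bar g_{\lambda_g}+H_g\ell_g^2,\qquad \hat f=\bar g_{\lambda_g}+H_f\ell_f^2 .\tag{3.2}
$$

Clearly $\operatorname{rank}h\le2$, so two eigenvalues of $g^{-1}\hat f$ equal one. This matrix has determinant one and trace $4-W$, where $W=H_gH_f(\ell_g\cdot\ell_f)^2$. The other two eigenvalues solve $x^2-(2-W)x+1=0$. The principal root therefore exists precisely where

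$$
W<4.\tag{3.3}
$$

**Independent spin vectors.** Let $\lambda_g=\lambda_f$. In (3.2) take two concentric Kerr–Newman–(anti-)de Sitter metrics with arbitrary masses, charges and rotation parameters, and with their axes in arbitrary directions. This is an exact solution wherever (3.3) holds.

Let $a$ be the larger of $|a_g|$ and $|a_f|$, and fix $R_0>0$. For small $a$, (3.1) gives $\ell_g\cdot\ell_f=O(a^2/R^2)$ uniformly on $R\ge R_0$, while $H_g,H_f=O(1/R)$. Hence (3.3) holds on the whole region $R\geq R_0$ if the spins are small enough. With $R_0$ below the two event horizons, the solution is analytic across both future horizons and out to infinity.

Rapid rotation is allowed too. For $\lambda=0$, each vector $\mathbf N$ makes an acute angle with $\mathbf n$ whose sine is at most $a/R$. Therefore

$$
|\ell_g\cdot\ell_f|=1-\mathbf N_g\cdot\mathbf N_f\le2a^2/R^2 .
$$

Each profile also satisfies $H\le2M/\sqrt{R^2-a^2}$. For positive masses and $e_f=0$ we have $H_f>0$, so (3.3) holds on $R\ge R_0$ provided that

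$$
4M_gM_f\,a^4<R_0^4(R_0^2-a^2).\tag{3.4}
$$

For example, take two Kerr metrics with masses between $M$ and $1.25M$, and any two spin vectors of length at most $0.9M$. Both event horizons lie outside $R_0=1.4M$, and (3.4) holds.

For $\lambda=0$ these pairs have a common stationary end, with $\xi=0$. By Theorem 1, the couplings $\beta=\alpha^2$ are the only ones for which such pairs, with distinct nonzero masses, can have unequal spins.

**Independent radii.** Now let $\lambda_g$ and $\lambda_f$ be arbitrary. Keep $g$ as above and take

$$
\ell_f=dV,\qquad H_f=\frac{2M_f}R-\frac{e_f^2}{R^2}+(\lambda_f-\lambda_g)R^2 .
$$

Then $\hat f$ is the Reissner–Nordström–(anti-)de Sitter metric with constant $\lambda_f$. From (3.1),

$$
W=\frac{H_gH_f\,a_g^4\sin^4\theta}{\Xi^2R^2(R+r)^2}.\tag{3.5}
$$

Again (3.3) holds on $R\ge R_0$ for sufficiently small $a_g$.

There is also a family with unequal radii in which both metrics rotate. For $A=0$, rearrange (2.6) as

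$$
\rho^2\Big(\frac{d\theta^2}P+P\sin^2\theta\,d\phi^2\Big)+2\ell\,(dr-aP\sin^2\theta\,d\phi)-\frac{\Delta-a^2P\sin^2\theta}{\rho^2}\,\ell^2 .
$$

Choose arbitrary masses and charges, and spins with

$$
a_f/a_g>0,\qquad \lambda_fa_f^2=\lambda_ga_g^2 .
$$

Give both metrics the same angles $\theta,\phi$. Relate the remaining coordinates of $\hat f$ to the coordinates $v,r$ of $g$ by

$$
v_f=\frac{a_f}{a_g}\,v,\qquad r_f^2=r^2+(a_g^2-a_f^2)\cos^2\theta .
$$

The two metrics then have the same $P$ and $\rho$, and $\ell_f=(a_f/a_g)\ell_g$. Their first terms cancel in $h$, leaving $h=\ell_g\otimes\omega+\omega\otimes\ell_g$ for some one-form $\omega$. The rank is at most two.

Because $\ell_g$ is null, the eigenvalues of $g^{-1}h$ are $0,0,\omega(\partial_r),\omega(\partial_r)$. Contracting $\hat f$ with $\partial_r$ gives

$$
1+\omega(\partial_r)=\frac{a_f\,r}{a_g\,r_f}>0 .
$$

So the solution is regular wherever $r$ and $r_f$ are positive, with no smallness condition on the spins. This region contains both event horizons if their radii satisfy $r_{g+}^2>a_f^2-a_g^2$ and $r_{f+}^2>a_g^2-a_f^2$.

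**Arbitrary pairs of GR solutions.** Locally, the rank condition (2.4) places no restriction on either geometry.

**Theorem 2.** *Let $g$ and $\hat f$ be smooth Lorentzian metrics on two four-manifolds, and choose a point in each. There is a diffeomorphism $\varphi$ from a neighbourhood of the first point onto an open set arbitrarily near the second, such that $\varphi^*\hat f-g$ has rank two and $g^{-1}\varphi^*\hat f$ has a smooth principal square root.*

*Consequently, let $\beta=\alpha^2$, and let $g$ and $\hat f$ solve the GR equations with any matter and with the constants (2.5). Then $g$ and $f=C^2\varphi^*\hat f$, together with their matter fields, solve (2.1).*

*Proof.* We use the Nash–Moser theorem in the following form [18, Theorem III.1.1.3]: a smooth tame map between open subsets of tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Spaces of smooth tensors on a closed ball are tame. Products, compositions and nonlinear differential operators are smooth tame maps [18, Part II].

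*A model solution.* In coordinates $x^a=(\tau,\psi)$ and $x^i=(y,z)$, take

$$
g_0=-y^2d\tau^2+z^2d\psi^2+dy^2+dz^2,\qquad f_0=g_0+3(dy^2+dz^2).
$$

Both metrics are flat, being products of a Rindler wedge and a plane in polar coordinates. Their difference has rank two, and $g_0^{-1}f_0$ has eigenvalues $1,1,4,4$. Let $B\subset B'$ be the closed coordinate balls of radii $1/4$ and $1/2$ about $(0,0,1,1)$.

Let $g$ on $B$, $\hat f$ on $B'$ and $\varphi:B\to B'$ be close to $g_0$, $f_0$ and the inclusion. Put $F=\varphi^*\hat f$ and $h=F-g$. The block $h_{ij}$ is invertible; call its inverse $h^{ij}$. Define

$$
k_a=\partial_a-h_{ai}h^{ij}\partial_j,\qquad S_{ab}=h(k_a,k_b).
$$

By construction $h(k_a,\partial_j)=0$, so $h$ has rank two exactly when $S_{ab}=0$. We apply the Nash–Moser theorem to the map

$$
(\varphi,g,\hat f)\longmapsto(S,g,\hat f).\tag{3.6}
$$

*The linearized equation.* The variation of $k_a$ lies in the span of the $\partial_j$, so $\delta S_{ab}=\delta h(k_a,k_b)$. The variations of $g$ and $\hat f$ contribute known terms. Write $\delta\varphi=d\varphi(\xi)$, so that $\delta F=\mathcal L_\xi F$. To invert the derivative of (3.6), it remains to solve

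$$
k_a(\xi_b)+k_b(\xi_a)-2\Gamma^c_{ab}\xi_c-2\Gamma^i_{ab}\xi_i=J_{ab}\tag{3.7}
$$

for an arbitrary symmetric source $J_{ab}$. Here $\xi_a=F(\xi,k_a)$ and $\xi_i=F(\xi,\partial_i)$. The coefficients are defined, using the connection of $F$, by

$$
\tfrac12(\nabla_{k_a}k_b+\nabla_{k_b}k_a)=\Gamma^c_{ab}k_c+\Gamma^i_{ab}\partial_i .
$$

In the model, the only nonzero ones are $\Gamma^y_{\tau\tau}=y/4$ and $\Gamma^z_{\psi\psi}=-z/4$.

Set $\xi_\tau=0$. Near the model, the $2\times2$ matrix $(\Gamma^i_{\tau\tau},\Gamma^i_{\psi\psi})$ is invertible. The two diagonal equations in (3.7) thus determine $\xi_y$ and $\xi_z$ algebraically in terms of $J$, $\xi_\psi$ and $k_\psi(\xi_\psi)$. This elimination follows Nash's treatment of isometric embeddings [19].

The remaining equation becomes a single transport equation for $u=\xi_\psi$:

$$
\partial_\tau u+b^I\partial_Iu+b^0u=J',\qquad I=\psi,y,z .\tag{3.8}
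$$

The coefficients $b$ vanish in the model, and $J'$ is a linear combination of the $J_{ab}$. All coefficients are smooth tame functions of $(\varphi,g,\hat f)$.

*Tame estimates.* Extend $b$ and $J'$ from $B$ to a slab $[-1,1]\times\mathbb T^3$ by a fixed linear extension operator that is bounded on every $C^n$ [20]. Solve (3.8) along its characteristics, with $u=0$ at $\tau=-1$. For $b$ bounded in $C^1$, Gronwall's inequality gives $\|u\|_1\le K\|J'\|_1$, where $\|\cdot\|_n$ is the $C^n$ norm.

Now differentiate (3.8) $n$ times along the torus. By the interpolation inequalities, the new terms are bounded on each slice by a constant times $\|b\|_1\|u\|_n+\|b\|_n\|u\|_1$. Applying Gronwall's inequality again, and reading off $\tau$-derivatives from (3.8), we get

$$
\|u\|_n\le K_n\big(\|J'\|_n+\|b\|_n\|J'\|_1\big).
$$

Differences of solutions, and derivatives of $u$ with respect to $b$, satisfy the same equation with sources linear in $u$ and $\partial u$. The solution operator is therefore smooth and tame. Restricting to $B$ gives the required family of right inverses.

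It follows that for all $(g,\hat f)$ sufficiently $C^\infty$-close to $(g_0,f_0)$ there is a map $\varphi$, close to the inclusion, with $S=0$. This map is an embedding. The eigenvalues of $g^{-1}F$ are close to $1,1,4,4$, so the principal root exists and is smooth.

*Rescaling.* For arbitrary $g$ and $\hat f$, choose coordinates centred at the given points in which each metric equals $\eta$ at the origin. The metrics $g_{\mu\nu}(\epsilon x)dx^\mu dx^\nu$ and $\hat f_{\mu\nu}(\epsilon x)dx^\mu dx^\nu$ tend to $\eta$ in $C^\infty$ on compact sets as $\epsilon\to0$.

Pull them back by isometric embeddings of $(B,g_0)$ and $(B',f_0)$ into Minkowski space that send the centres to the origin. For small $\epsilon$, the previous step applies. Both metrics have been dilated and multiplied by the same factor $\epsilon^{-2}$, which changes neither the rank nor the eigenvalues. Undoing the dilation proves the first claim. The second follows from (2.4) and (2.5). ∎

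**One dynamical metric.** Taking $\hat f$ flat in Theorem 2, we see that every smooth GR solution with cosmological constant $m^2(\Lambda_g+1/\alpha)$ is, near each of its points, a solution of dRGT gravity with $\beta=\alpha^2$.

For Kerr–Newman–de Sitter black holes, (3.5) gives a global statement. Put $M_f=e_f=\lambda_f=0$, so that $H_f=-\lambda_gR^2<0$. Then $W\le0$ throughout $r>e_g^2/2M_g$, whatever the spin.

This region contains the inner, event and cosmological horizons. Indeed, the four roots of $\Delta$ sum to zero and their squares sum to $2(1-\lambda a^2)/\lambda$, so the three positive roots obey $\lambda r^2<1$. At these roots $2Mr-e^2=(r^2+a^2)(1-\lambda r^2)>0$.

**Relation to earlier results.** The special solutions of [6], which include those of [4, 5], have $h$ supported in the time–radius plane. They are spherically symmetric instances of (2.4). The unused component $\xi_\tau$ in (3.7) parallels the free function found in linear perturbations in [8].

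The obstruction suggested in [12] came from the symmetry condition on the tetrads. It does not arise here, since any tetrad of $g$ and its product with $\gamma$ form a symmetric pair.

The closest geometric precedents of Theorem 2 are the flat deformation theorems of Coll, Llosa and Soler [21]. They concern analytic metrics and a target of constant curvature, and the four-dimensional version allows a variable conformal factor. Here both metrics are arbitrary and smooth, and the factor is constant, as (2.4) requires.

## 4. Conclusions

We have extended both parts of [6]. For generic couplings, the conditions (2.7) give rotating charged solutions without requiring the two cosmological radii to agree. For $\beta=\alpha^2$, we found explicit black holes with independent spin vectors, and two rotating families with unequal radii. Together with Theorem 1, this answers the question raised in [11, 12] for Kerr–Newman pairs with distinct nonzero masses and a common stationary end: their spins can differ if and only if $\beta=\alpha^2$. At the same couplings, Theorem 2 shows that every pair of GR solutions with the constants (2.5) occurs locally, including radiating ones and those with no symmetry.

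Theorem 2 is local. In particular, for two rotating black holes with unequal radii and unrelated spins we have proved only local existence. We have not studied stability. Like the solutions of [6], ours have $p_1=0$, so the quadratic mass term vanishes on the background $f=C^2g$ and strong coupling is expected. They are not covered by the no-go results of [22], which assume $C=1$.
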